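\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Counting geodesic arcs with Gamma functions]{Counting geodesic arcs in the hyperbolic plane with Gamma functions only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Good's asymptotic formula, with error term $O(X^{2/3})$, for the number of common perpendiculars from a closed geodesic to itself on a compact hyperbolic surface. The test function is chosen so that the spectral side of the relative trace formula consists of Mellin integrals of quotients of Gamma functions. One shift of contour then handles all eigenvalues, and no Legendre or hypergeometric function appears. The same computation gives the mean square bound of Lekkas and Petridis without the large sieve, and saves a logarithm once the contribution of the eigenvalue $1/4$ is removed.
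\end{abstract}

\maketitle

\section{Counting double cosets in Fuchsian groups}

Let $\Gamma\subset\mathrm{PSL}(2,\RR)$ be a cocompact Fuchsian group, acting on the upper half-plane $\HH$. In the hyperbolic lattice point problem one counts the points of a $\Gamma$-orbit in a disc of large area $X$. The eigenvalues of the Laplacian below $1/4$ supply the main term, and the error is $O(X^{2/3})$, see \cite[Th.~12.1]{Iw}. Huber \cite{Hu56,Hu98} replaced the centre of the disc by a closed geodesic. Good \cite{Good} allowed each of the two objects to be a point, a cusp or a closed geodesic, and obtained the exponent $2/3$ in all cases.

We consider the case where both objects are the same closed geodesic $l$. Throughout, $\Gamma$ is cocompact and torsion-free, and $l$ is primitive, of length $\ell$. After a conjugation, $l=H\backslash I$, where $I$ is the positive imaginary axis and $H\subset\Gamma$ is generated by $h:z\mapsto e^{\ell}z$. Put
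\[
B(\gamma)=|ad+bc|\quad\text{for }\gamma=\begin{bmatrix}a&b\\c&d\end{bmatrix},
\qquad
N(X)=\#\{\gamma\in H\backslash\Gamma/H: B(\gamma)<X\}.
\]
If $B(\gamma)>1$, then $B(\gamma)$ is the hyperbolic cosine of the distance between $I$ and $\gamma I$, see \cite[Lemma~1]{MMW}. So, up to a bounded amount, $N(X)$ counts the geodesic arcs of length less than $\cosh^{-1}X$ that leave $l$ and return to it at right angles.

Besides Good, this function was studied by Hejhal \cite{Hej}, who outlined a treatment by Dirichlet series, and by Tsuzuki \cite{Tsu}, who obtained the error $O(X^{5/6})$. Lekkas and Petridis \cite{LP} gave a more concrete proof of Good's bound and estimated the error in mean square. They use Huber's transform, an integral against Legendre functions. For their test function it is a difference of two values of ${}_3F_2$, which they estimate in several ranges of the spectral parameter by connection formulas, contiguous relations and quadratic transformations. For the mean square they also need the large sieve inequality of \cite{LV}. Voskou \cite{Vos} extended this method to cofinite groups and to counts with prescribed orientations, which we do not consider. Burrin and Voskou \cite[Th.~10]{BV} used his hypergeometric estimates to derive a spectral expansion for averages of a signed count.

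The purpose of this note is to remove the analysis of special functions from the proof.

\subsection{Statement of the results}
Let $(u_j)_{j\ge0}$ be an orthonormal basis of $L^2(\Gamma\backslash\HH)$ consisting of real eigenfunctions of the Laplacian. Write the eigenvalues as $\lambda_j=s_j(1-s_j)$, where either $1/2<s_j\le1$, or $s_j=1/2+it_j$ with $t_j\ge0$. We use the symbol $t_j$ only in the second case. Let $\hat u_j=\int_l u_j\,ds$, and define
\[
D(s)=\frac{\Gamma(s-\frac12)\,\Gamma(\frac{s+1}2)}{\Gamma(\frac s2+1)\,\Gamma(\frac s2)^2},
\qquad
M(X)=\sum_{1/2<s_j\le1}D(s_j)\hat u_j^2X^{s_j},
\]
and $E(X)=N(X)-M(X)$. Implied constants may depend on $\Gamma$ and $l$.

\begin{theorem}\label{main}
For $X\ge2$ we have $N(X)=M(X)+O(X^{2/3})$.
\end{theorem}

This is the hyperbolic case of \cite[Th.~4]{Good} in the form given in \cite[Th.~1.2]{LP}. The coefficient written there as $\frac2\pi\gamma_1(s)$ equals $D(s)$, by $\Gamma(z+1)=z\Gamma(z)$. For the second moment, put
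\[
\kappa=\frac{8\,\Gamma(3/4)}{\Gamma(1/4)^3}\sum_{\lambda_j=1/4}\hat u_j^2,
\qquad E_0(x)=E(x)-\kappa x^{1/2}\log x .
\]

\begin{theorem}\label{second}
Let $X\ge2$.
\begin{enumerate}
\item[(i)] We have
\[
\frac1X\int_X^{2X}|E_0(x)|^2dx\ll X\log X,
\quad\text{and hence}\quad
\frac1X\int_X^{2X}|E(x)|^2dx\ll X\log^2X.
\]
\item[(ii)] If $\delta>0$ and $X_1,\dots,X_R\in[X,2X]$ satisfy $|X_m-X_n|>\delta$ for $m\ne n$, then
\[
\sum_{m=1}^R|E(X_m)|^2\ll R^{1/3}X^{4/3}(\log X)^{2/3}+\delta^{-1}X^2\log^2X.
\]
In particular, $R^{-1}\sum_m|E(X_m)|^2\ll X\log^2X$ if $R\delta\gg X$ and $R>X^{1/2}$.
\end{enumerate}
\end{theorem}

Theorem \ref{second} contains \cite[Prop.~1.4 and Th.~1.5]{LP}. Part (i) also shows that $X\log^2X$ is the true order of the mean square of $E$ exactly when $\kappa\neq0$. In the classical lattice point problem the corresponding logarithm was saved by Cherubini \cite{Che}.

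\begin{remark}
If $H$ is replaced by $\langle h^\nu\rangle$, each double coset other than $H$ splits into $\nu^2$ double cosets, and each period is multiplied by $\nu$. So both theorems extend at once to non-primitive geodesics.
\end{remark}

\begin{remark}
The simplification comes from one choice. Let $r$ be the distance to $I$. Before smoothing, the test function of \cite{LP} is $y/(\pi\sqrt{1-y^2})$ with $y$ proportional to $\sinh r$, and it gives each arc the weight $1$ exactly. We take the same function with $y=(\cosh r)/X$. The weight becomes $1+O(B(\gamma)^{-2})$, which changes the count by $O(1)$; errors of this kind are also discarded in \cite[\S5]{BV}. In exchange, the smoothed test function is smooth on $\HH$ and is a superposition of the powers $(\cosh r)^{-w}$, whose spectral coefficients are quotients of Gamma functions. That evaluation, Lemma \ref{gamma} below, is not new. It goes back to Huber \cite{Hu56}, and it is the spectral expansion of the hyperbolic Eisenstein series given by Jorgenson, Kramer and von Pippich \cite{JKP}. Dirichlet series for the present count are used in \cite{Hej}; we apply Mellin inversion to one eigenfunction at a time, so we have no such series to continue.
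\end{remark}

\subsection{Structure of the paper}
Section \ref{prelim} contains two lemmas on eigenfunctions, both with full proofs. In Section \ref{rtf} we write down the trace formula for our test function, and in Sections \ref{geom} and \ref{spec} we evaluate its two sides. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{second} in Section \ref{mean}. The two facts about the Gamma function that we need are recalled in the appendix.

\section{Preliminaries}\label{prelim}

We use the coordinates $z=e^{\theta}(\tanh r+i/\cosh r)$, with $\theta,r\in\RR$. Then $I=\{r=0\}$, the strip $0\le\theta<\ell$ is a fundamental domain for $H$, and
\[
ds^2=dr^2+\cosh^2r\,d\theta^2,\qquad d\mu=\cosh r\,dr\,d\theta,\qquad
C(z):=\frac{|z|}{\Im z}=\cosh r .
\]
For a function $F$ on $\Gamma\backslash\HH$ put $F^\circ(r)=\int_0^\ell F\,d\theta$, so that $F^\circ(0)=\int_lF\,ds$. If $F$ is smooth and $\Delta$ is the non-negative Laplacian, then
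\begin{equation}\label{radial}
(\Delta F)^\circ=-\frac{(\cosh r\,(F^\circ)')'}{\cosh r}=-(F^\circ)''-\tanh r\,(F^\circ)' .
\end{equation}

\begin{lemma}[\cite{Hu56,JKP}]\label{gamma}
For $\Re w>1$ we have
\[
\int_{H\backslash\HH}C(z)^{-w}u_j(z)\,d\mu(z)=\hat u_j\,g(w,s_j),
\qquad
g(w,s)=\sqrt\pi\,\frac{\Gamma(\frac{w-s}2)\Gamma(\frac{w+s-1}2)}{\Gamma(\frac w2)^2}.
\]
\end{lemma}

\begin{proof}
Both sides are holomorphic, so we may take $w$ real. Let $U=u_j^\circ$. Since $\Gamma\backslash\HH$ is compact, $U$ and $U'$ are bounded. The integral is $m(w)=\int_\RR(\cosh r)^{1-w}U(r)\,dr$. By \eqref{radial} and direct differentiation,
\begin{align*}
(\cosh r\;U')'&=-\lambda_j\cosh r\;U,\\
\big(\cosh r\,(\cosh^{-w}r)'\big)'&=(w^2-w)\cosh^{1-w}r-w^2\cosh^{-1-w}r .
\end{align*}
Multiply the second identity by $U$ and integrate by parts twice. This gives
\[
w^2m(w+2)=(w^2-w+\lambda_j)\,m(w)=(w-s_j)(w+s_j-1)\,m(w).
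\]
The function $g(w,s_j)$ satisfies the same recursion, so $m(w)/g(w,s_j)$ has period $2$. As $w\to\infty$, Laplace's method gives $m(w)=(U(0)+o(1))\sqrt{2\pi/w}$, and Stirling's formula gives $g(w,s_j)\sim\sqrt{2\pi/w}$. Hence the quotient equals $U(0)=\hat u_j$.
\end{proof}

The next bound is also known; it follows from Zelditch's Kuznecov sum formula \cite{Zel}. A standard energy estimate proves it directly.

\begin{lemma}\label{periods}
Uniformly for $T\ge0$ we have $\sum_{T\le t_j<T+1}\hat u_j^2\ll1$.
\end{lemma}

\begin{proof}
We may assume $T\ge1$. Let $\varphi=\sum_{T\le t_j<T+1}\hat u_ju_j$ and $U=\varphi^\circ$. The sum to be bounded is $\|\varphi\|^2=U(0)$, where $\|\cdot\|$ is the norm of $L^2(\Gamma\backslash\HH)$. The eigenvalues occurring in $\varphi$ are $T^2+O(T)$, so $\|\nabla\varphi\|$ and $\|(\Delta-T^2)\varphi\|$ are $O(T\|\varphi\|)$.

The compact set $\{0\le\theta\le\ell,\ 0\le r\le1\}$ covers $\Gamma\backslash\HH$ a bounded number of times. Hence $\|F^\circ\|_{L^2(0,1)}\ll\|F\|$ for every continuous $F$, by Cauchy--Schwarz. Apply this to $\varphi$, $|\nabla\varphi|$ and $(\Delta-T^2)\varphi$, and use \eqref{radial}. We find that $TU$, $U'$ and $U''+T^2U$ all have norm $O(T\|\varphi\|)$ in $L^2(0,1)$. The function $Q=T^2U^2+(U')^2$ has derivative $2U'(U''+T^2U)$, so
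\[
T^2\|\varphi\|^4\le Q(0)\le\int_0^1(Q+|Q'|)\,dr\ll T^2\|\varphi\|^2 .\qedhere
\]
\end{proof}

Finally, we recall that
\begin{equation}\label{regular}
abcd\ne0\quad\text{for all }\gamma\in\Gamma-H .
\end{equation}
Indeed, if $abcd=0$, then $h$ and $\gamma h\gamma^{-1}$ have a common fixed point. In a discrete group, two hyperbolic elements that share one fixed point share both \cite[Th.~5.1.2]{Bea}. So $\gamma I=I$. As $\Gamma$ has no element of order two and $h$ is primitive, $\gamma\in H$.

\section{The relative trace formula}\label{rtf}

Fix a smooth function $\eta\ge0$, supported in $[-1,1]$, with integral $1$, and let $\Phi(w)=\int\eta(\tau)e^{w\tau}d\tau$. In the strip $0\le\Re w\le2$ we have
\begin{equation}\label{Phi}
\Phi(w)=1+O(|w|),\qquad \Phi(w)\ll_k(1+|w|)^{-k}\quad\text{for every }k\ge0 .
\end{equation}
Let $X\ge10$ and $0<\eps\le1$. Our test function $f$ is defined on $(0,\infty)$ by
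\[
f(y)=\int\psi\Big(\frac{y}{Xe^{\eps\tau}}\Big)\eta(\tau)\,d\tau,
\qquad
\psi(y)=\begin{cases}\dfrac{y}{\pi\sqrt{1-y^2}},&0<y<1,\\[2mm]0,&y\ge1.\end{cases}
\]
It is non-negative and vanishes for $y\ge Xe^\eps$. It is smooth, being the multiplicative convolution of $\psi\in L^1(dy/y)$ with a smooth function of compact support. By \eqref{beta}, its Mellin transform is
\begin{equation}\label{mellin}
\int_0^\infty f(y)y^{w-1}dy=\frac{\Gamma(\frac{w+1}2)}{2\sqrt\pi\,\Gamma(\frac w2+1)}\,\Phi(\eps w)X^w,\qquad\Re w>-1 .
\end{equation}
Put
\[
G(w,s)=\frac{\Gamma(\frac{w+1}2)\,\Gamma(\frac{w-s}2)\,\Gamma(\frac{w+s-1}2)}{2\,\Gamma(\frac w2+1)\,\Gamma(\frac w2)^2}.
\]
We write $\sum'$ for a sum over the double cosets $H\gamma H\ne H$.

\begin{proposition}\label{trace}
We have
\begin{equation}\label{tf}
\ell f(1)+{\sum_\gamma}'\int_0^\infty f(C(\gamma\cdot iy))\frac{dy}y
=\sum_j\frac{\hat u_j^2}{2\pi i}\int_{\Re w=2}G(w,s_j)\Phi(\eps w)X^w\,dw .
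\end{equation}
\end{proposition}

\begin{proof}
The function $f\circ C$ is smooth and compactly supported on $H\backslash\HH$. So $P(z)=\sum_{\gamma\in H\backslash\Gamma}f(C(\gamma z))$ is a locally finite sum, and defines a smooth function on $\Gamma\backslash\HH$. We compute $\int_lP\,ds$ in two ways.

The coset $H$ contributes $\ell f(1)$. If $\gamma\notin H$, then $\gamma I\ne I$, so the cosets $H\gamma h^n$, $n\in\mathbb Z$, are distinct. Their integrals over $l$ add up to the integral of $f(C(\gamma z))$ over $I$. This gives the left side of \eqref{tf}.

The eigenfunction expansion of a smooth function converges uniformly, so $\int_lP\,ds=\sum_j\hat u_j\langle P,u_j\rangle$. By unfolding, $\langle P,u_j\rangle=\int_{H\backslash\HH}f(C(z))u_j(z)\,d\mu(z)$. Insert the inversion of \eqref{mellin} on the line $\Re w=2$; the double integral converges absolutely by \eqref{Phi}. Lemma \ref{gamma} now gives the right side.
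\end{proof}

We denote the common value of the two sides of \eqref{tf} by $S_\eps(X)$.

\section{The geometric side}\label{geom}

For $\gamma\in\Gamma-H$ put $A=|ad|+|bc|$ and $\beta=2|abcd|^{1/2}$. From $ad-bc=1$ and \eqref{regular} we get
\[
A=\max(B(\gamma),1),\qquad\beta^2=|B(\gamma)^2-1|,\qquad0<\beta\le A .
\]

\begin{lemma}\label{weight}
Let $\gamma\in\Gamma-H$ and $Y>1$. The integral $W=\int_0^\infty\psi(C(\gamma\cdot iy)/Y)\,dy/y$ vanishes if $B(\gamma)\ge Y$, and satisfies $1\le W\le A/\beta$ if $B(\gamma)<Y$.
\end{lemma}

\begin{proof}
The substitution $p=|ac|y-|bd|/y$ maps $(0,\infty)$ bijectively onto $\RR$, and
\[
C(\gamma\cdot iy)^2=\frac{(a^2y^2+b^2)(c^2y^2+d^2)}{y^2}=A^2+p^2,\qquad\frac{dy}y=\frac{dp}{\sqrt{\beta^2+p^2}} .
\]
So $W=0$ if $A\ge Y$, and otherwise
\[
W=\int_{p^2<Y^2-A^2}\sqrt{\frac{A^2+p^2}{\beta^2+p^2}}\;\frac{dp}{\pi\sqrt{Y^2-A^2-p^2}} .
\]
The first factor lies between $1$ and $A/\beta$, and the second is a probability measure.
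\end{proof}

Take $Y=Xe^{\eps\tau}$, integrate against $\eta(\tau)$, and sum over the double cosets. Since $0\le f(1)\le\psi(e/10)<1$, we obtain
\begin{equation}\label{sandwich}
N(Xe^{-\eps})-1\le S_\eps(X)\le N(Xe^{\eps})+\ell+\Theta,
\qquad\Theta={\sum_\gamma}'\Big(\frac A\beta-1\Big).
\end{equation}
The series $\Theta$ has non-negative terms and does not depend on $X$ or $\eps$. We shall see in Section \ref{proof} that it converges.

\section{The spectral side}\label{spec}

Put $M_0(x)=M(x)+\kappa x^{1/2}\log x$, so that $E_0=N-M_0$, and define
\[
Z_\eps(y)=\sum_{t_j>0}\hat u_j^2\,b_j\,e^{it_jy},\qquad b_j=D(s_j)\Phi(\eps s_j).
\]
By \eqref{stirling} we have $D(\frac12+it)\ll t^{-1/2}$ for $t\ge1$, and only finitely many $t_j$ lie in $(0,1)$. With \eqref{Phi} this gives $b_j\ll(1+t_j)^{-1/2}(1+\eps t_j)^{-1}$. Lemma \ref{periods} then yields
\begin{align}
\sum_{t_j>0}\hat u_j^2|b_j|&\ll\sum_{n\ge1}n^{-1/2}(1+\eps n)^{-1}\ll\eps^{-1/2},\label{l1}\\
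\sum_{t_j>0}\hat u_j^2|b_j|^2&\ll\sum_{n\ge1}n^{-1}(1+\eps n)^{-2}\ll\log(2/\eps).\label{l2}
\end{align}

\begin{proposition}\label{explicit}
For $X\ge10$ and $0<\eps\le1$ we have
\[
S_\eps(X)=M_0(X)+2X^{1/2}\,\Re Z_\eps(\log X)+O\big(\eps X+X^{1/2}+\eps^{-1}\big).
\]
\end{proposition}

\begin{proof}
In each integral on the right of \eqref{tf} we move the contour to $\Re w=0$. This is allowed because, for fixed $j$, the function $G(w,s_j)$ grows at most polynomially as $|\Im w|\to\infty$ in the strip, while $\Phi(\eps w)$ decays rapidly.

The only poles of $G(w,s_j)$ in $0\le\Re w\le2$ are at $s_j$ and $1-s_j$. For $s_j=1$ the pole at $0$ is cancelled by the denominator, so no pole lies on the new contour. If $s_j\ne1/2$, the poles are simple, with residues $D(s_j)$ and $D(1-s_j)$. If $s_j=1/2$, there is a double pole with leading coefficient $8\Gamma(3/4)/\Gamma(1/4)^3$. As $\Phi(\eps s)=1+O(\eps)$ for $0\le s\le1$, the finitely many real $s_j$ contribute $M_0(X)+O(\eps X+X^{1/2})$. The remaining residues come in conjugate pairs and add up to $2X^{1/2}\Re Z_\eps(\log X)$.

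It remains to bound the integrals over $w=iv$. Write $\langle v\rangle=1+|v|$. For real $t$ and $v$ we have $|v-t|+|v+t|\ge2|v|$, so the exponential factors in \eqref{stirling} have product at most $1$, and
\[
G(iv,\tfrac12+it)\ll\langle v\rangle^{1/2}\langle v-t\rangle^{-3/4}\langle v+t\rangle^{-3/4}.
\]
In the same way, $G(iv,s_j)\ll1$ for each of the finitely many $s_j>1/2$. By Lemma \ref{periods},
\[
\sum_j\hat u_j^2\,|G(iv,s_j)|\ll1+\langle v\rangle^{1/2}\sum_{n\ge0}\langle v-n\rangle^{-3/4}\langle v+n\rangle^{-3/4}\ll1,
\]
since each of the ranges $n\le2|v|$ and $n>2|v|$ contributes $O(\langle v\rangle^{-1/2})$ to the sum over $n$. Hence the integrals contribute $\ll\int_\RR|\Phi(i\eps v)|\,dv\ll\eps^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

First take $\eps=1$. The left inequality in \eqref{sandwich}, Proposition \ref{explicit} and \eqref{l1} show that $N(X)\ll X$. Since $A/\beta-1\ll B(\gamma)^{-2}$ for $B(\gamma)\ge2$, it follows that $\Theta<\infty$. Therefore \eqref{sandwich} gives, for $x\ge30$ and $0<\eps\le1$,
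\[
S_\eps(xe^{-\eps})-O(1)\le N(x)\le S_\eps(xe^{\eps})+1 .
\]
The derivative of $M_0$ is bounded on $[1,\infty)$, so $M_0(xe^{\pm\eps})=M_0(x)+O(\eps x)$. By Proposition \ref{explicit},
\begin{equation}\label{key}
E_0(x)\ll x^{1/2}\sum_\pm|Z_\eps(\log x\pm\eps)|+\eps x+x^{1/2}+\eps^{-1}.
\end{equation}
By \eqref{l1}, the right side is $O(x^{1/2}\eps^{-1/2}+\eps x+\eps^{-1})$. The choice $\eps=x^{-1/3}$ gives $E_0(x)\ll x^{2/3}$, and hence $E(x)\ll x^{2/3}$. \qed

\section{The error term in mean square}\label{mean}

In proving Theorem \ref{second} we may assume that $X$ is large. For bounded $X$ both parts hold because $E$ is locally bounded and $R\le1+X/\delta$.

\begin{proof}[Proof of Theorem \ref{second}(i)]
Use \eqref{key} with $\eps=X^{-1/2}$ for all $x\in[X,2X]$. The points $\log x\pm\eps$ lie within distance $2$ of $\log X$, so
\[
\frac1X\int_X^{2X}|E_0(x)|^2dx\ll X+X\int_\RR|Z_\eps(y)|^2e^{-(y-\log X)^2}dy .
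\]
Expand the square and use $2|b_jb_k|\le|b_j|^2+|b_k|^2$. The last integral is at most
\[
\sqrt\pi\sum_{t_j,t_k>0}\hat u_j^2\hat u_k^2|b_jb_k|e^{-(t_j-t_k)^2/4}
\le\sqrt\pi\sum_{t_j>0}\hat u_j^2|b_j|^2\sum_{t_k>0}\hat u_k^2e^{-(t_j-t_k)^2/4}.
\]
The inner sum is $O(1)$ by Lemma \ref{periods}, and the outer sum is then $O(\log X)$ by \eqref{l2}.
\end{proof}

The discrete estimate follows from the continuous one because $N$ is monotone, a device familiar from the Dirichlet divisor problem.

\begin{proof}[Proof of Theorem \ref{second}(ii)]
Let $V_m=|E_0(X_m)|$, and let $L\ge1$ bound $|M_0'|$ on $[1,\infty)$. Since $N$ is non-decreasing, $|E_0|\ge V_m/2$ on an interval of length $\min(V_m,\delta)/(2L)$ with endpoint $X_m$. The interval lies to the right of $X_m$ if $E_0(X_m)>0$, and to the left otherwise. These intervals are disjoint, and they lie in $[X/2,4X]$ because $V_m\ll X^{2/3}$. By part (i),
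\[
\sum_{m=1}^RV_m^2\min(V_m,\delta)\ll X^2\log X .
\]
Separate the terms with $V_m>\delta$, and apply H\"older's inequality to the others. This gives
\[
\sum_{m=1}^RV_m^2\ll\delta^{-1}X^2\log X+R^{1/3}(X^2\log X)^{2/3}.
\]
Passing from $E_0$ to $E$ adds $O(RX\log^2X)$, which is $O(X^{4/3}+\delta^{-1}X^2\log^2X)$ since $R\le1+X/\delta$. This proves the first assertion of (ii), and the second follows on dividing by $R$.
\end{proof}

\appendix
\section{The Gamma function}

Euler's Beta integral gives, for $\Re w>-1$,
\begin{equation}\label{beta}
\frac1\pi\int_0^1\frac{y^w\,dy}{\sqrt{1-y^2}}=\frac{\Gamma(\frac{w+1}2)}{2\sqrt\pi\,\Gamma(\frac w2+1)} .
\end{equation}
Stirling's formula gives $\Gamma(x+\alpha)/\Gamma(x)\sim x^\alpha$ for fixed $\alpha\in\mathbb C$ as $x\to+\infty$. For real $\sigma$ in a bounded range and real $y$ with $|y|\ge1$, it gives
\begin{equation}\label{stirling}
|\Gamma(\sigma+iy)|\asymp(1+|y|)^{\sigma-1/2}e^{-\pi|y|/2}.
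\end{equation}
For fixed $\sigma$, the lower bound in \eqref{stirling} holds for all real $y$, and so does the upper bound unless $\sigma\in\{0,-1,-2,\dots\}$.

\end{document}
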